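\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Positivity of symmetric rational functions\\ in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real $a,b$ for which the Taylor coefficients of
$1/(1-(x+y+z)+a(xy+yz+zx)+bxyz)$ are positive. The conditions conjectured by
Straub, and shown to be necessary by Straub and Zudilin, turn out to be
sufficient. It follows that, for $a\le1$, such a function is positive as soon
as its diagonal is. We also find the best exponent in the inequalities of
Szeg\H{o} and of Askey and Gasper for integrals of three Laguerre polynomials.
\end{abstract}

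\noindent{\small\emph{Keywords}: positivity; rational function; diagonal;
Laguerre polynomial; Sturm comparison.}

\section{Introduction}

A rational function is called \emph{positive} (\emph{non-negative}) if all of
its Taylor coefficients are. Let $e_1,e_2,e_3$ be the elementary symmetric
polynomials in $x,y,z$, and put
\[
 h_{a,b}(x,y,z)=\frac1{1-e_1+ae_2+be_3}.
\]
Two classical theorems concern this family: Szeg\H{o} \cite{Sz} proved that
$h_{3/4,0}$ is positive, and Askey and Gasper \cite{AG} did the same for
$h_{0,4}$; see also \cite{GRZ,Ko}. By applying a positivity preserving operator
to $h_{0,4}$, Straub \cite{St} obtained positivity for $0\le a\le1$ and
$b\le2-3a+2(1-a)^{3/2}$. He conjectured that the exact conditions for
positivity are
\begin{equation}\label{eq:cond}
 a\le1,\qquad b<6(1-a),\qquad b\le2-3a+2(1-a)^{3/2}.
\end{equation}
For the curved part of the boundary, the same prediction was made by Kauers and
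Zeilberger \cite{KZ}. The second condition just says that the coefficient of
$xyz$ is positive. Straub and Zudilin \cite[Theorem~5.7]{SZ} proved that the
other two are necessary, even for non-negativity. We prove the whole
conjecture.

\begin{theorem}\label{th:main}
The function $h_{a,b}$ is positive if and only if \eqref{eq:cond} holds.
\end{theorem}

Straub and Zudilin also asked whether the reciprocal $h$ of a symmetric
multilinear polynomial in $d$ variables must be positive if its diagonal and
$h(x_1,\dots,x_{d-1},0)$ are. They proved this for $d=2$
\cite[Theorem~2.3]{SZ}. The next statement, their Conjecture~3.2, is the case
$d=3$.

\begin{theorem}\label{th:diag}
If $a\le1$ and the diagonal of $h_{a,b}$ is positive, then $h_{a,b}$ is
positive.
\end{theorem}

The closest later work is that of Baryshnikov, Melczer, Pemantle and Straub
\cite[\S1.3]{BMPS} on the eventual sign of the diagonal. We use their result
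that the diagonal has infinitely many negative terms if $-3\le a\le1$ and
$b>2-3a+2(1-a)^{3/2}$.

Our proof relies on one published computer calculation, which we have not
repeated: Kauers and Zeilberger verified positivity along the curved boundary
for indices up to $50$ (Lemma~\ref{lem:KZ}). The remaining numerical work can
be done on a pocket calculator.

In Section~\ref{sec:red} both theorems are reduced to the corner of the region
\eqref{eq:cond} and to its straight edge. The corner is treated in
Sections~\ref{sec:lag} and~\ref{sec:large}, by the methods of Sturm and Sonin
as presented in \cite{OP}. The edge is treated in Section~\ref{sec:edge}.

\section{Reduction to the boundary}\label{sec:red}

For $q>0$, let
\begin{align*}
 C_q&=\frac1{1-qe_1-(1-q^2)e_2+(2+3q-q^3)e_3},\\
 B_q&=\frac1{1-qe_1-(1-q^2)e_2+6qe_3}.
\end{align*}
With $a=1-q^{-2}$, these are $h_{a,b}(qx,qy,qz)$ for $b=2-3a+2(1-a)^{3/2}$ and
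for $b=6(1-a)$, respectively. They coincide at the real root
$q_0=0.5960716\ldots$ of $q^3+3q=2$, which corresponds to $a_0=-1.8145\ldots$.
In both functions,
\begin{equation}\label{eq:face}
 \text{the coefficient of $x^ky^l$ is }
 \sum_j\binom kj\binom lj q^{k+l-2j}>0 .
\end{equation}

\begin{lemma}[Kauers--Zeilberger]\label{lem:KZ}
If $q>q_0$ and $0\le k,l,m\le50$, then the coefficient of $x^ky^lz^m$ in $C_q$
is positive.
\end{lemma}

This was established by cylindrical algebraic decomposition in
\cite[\S2, item~(2) under Empirical Result~1]{KZ}. The function called $T_pf$
there is $C_{1/p}(px,py,pz)$. We shall prove the following.

\begin{proposition}\label{pr:corner}
The function $C_{q_0}=B_{q_0}$ is non-negative.
\end{proposition}

\begin{proposition}\label{pr:edge}
The function $B_q$ is non-negative for $0<q\le q_0$.
\end{proposition}

Let $1/Q=\sum u_{k,l,m}x^ky^lz^m$ be either $B_q$ or $C_q$. Since $Q$ is
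multilinear, $\partial_x(x/Q)=Q(0,y,z)/Q^2$. Multiplying by $x$ and
symmetrizing, we get
\begin{equation}\label{eq:S}
 ku_{k-1,l,m}+lu_{k,l-1,m}+mu_{k,l,m-1}
 =[x^ky^lz^m]\,\frac{e_1-2qe_2-3(1-q^2)e_3}{Q^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Only sufficiency remains to be shown. If $1/Q$ is non-negative and
$\varepsilon\ge0$, then $1/(Q-\varepsilon e_3)$ is coefficientwise at least
$1/Q+\varepsilon e_3/Q^2$. For $1/Q=B_q$ with $q\le q_0$ and $\varepsilon>0$,
the latter series is positive by Proposition~\ref{pr:edge} and
\eqref{eq:face}. This settles $a\le a_0$.

For $a_0<a<1$ it suffices to show that $C_q$ is positive when $q>q_0$. For
$C_q$, the right-hand side of \eqref{eq:S} equals $du_{k,l,m}/dq$; this is the
infinitesimal form of the operators in \cite{KZ,St}. Positivity therefore
follows from Proposition~\ref{pr:corner} by induction on $k+l+m$. For $a=1$,
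use $h_{1,-1}=1/((1-x)(1-y)(1-z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diag}]
The coefficient of $xyz$ gives $b<6(1-a)$. If $a\le a_0$, this implies the
third condition in \eqref{eq:cond}. If $a_0<a\le1$, the third condition follows
from the result of \cite{BMPS} quoted above. Now apply Theorem~\ref{th:main}.
\end{proof}

\begin{example}
By the generating function of the Laguerre polynomials, the coefficient of
$x^ky^lz^m$ in $C_{p-1}$ is
\[
 p^{k+l+m+1}\int_0^\infty L_k(s)L_l(s)L_m(s)e^{-ps}\,ds .
\]
The theorems of Szeg\H{o} and of Askey and Gasper are the cases $p=3$ and
$p=2$. We find that all these integrals are positive if and only if
$p>1+q_0=1.59607\ldots$. The obstruction is $k=l=m=1$. This is the range
predicted in \cite{KZ} and in \cite[Example~3.1]{SZ}.
\end{example}

\section{The corner and Laguerre functions}\label{sec:lag}

In this section and the next, $q=q_0$ and
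\[
 \gamma=q-\tfrac12=0.0960716\ldots,\qquad
 \sigma=q(1-q)=\tfrac14-\gamma^2=0.2407702\ldots.
\]
Put $f_k(s)=(-1)^ke^{-s/2}L_k(s)$ and, for $l\ge m$,
\[
 g_{l,m}(t)=g_{m,l}(t)=\frac{m!}{l!}\,t^{l-m}e^{-t}L_m^{(l-m)}(t)^2 .
\]
The use of such squares in positivity problems goes back to \cite{AG,Ko}. Here
they are integrated against a function that changes sign.

\begin{lemma}\label{lem:int}
The coefficient of $x^ky^lz^m$ in $C_q$ is a positive multiple of
\[
 \int_0^\infty g_{l,m}(\sigma s)f_k(s)e^{\gamma s}\,ds .
\]
\end{lemma}

\begin{proof}
The Hille--Hardy formula \cite[(5.1.15)]{OP}, summed over $l-m$ by means of the
generating function of the Bessel functions $I_n$, gives
\[
 \sum_{l,m}g_{l,m}(t)y^lz^m
 =\frac1{1-yz}\exp\Bigl(-t\,\frac{(1-y)(1-z)}{1-yz}\Bigr).
\]
We also have
\[
 \frac{e^{-t/q}}q\sum_k\Bigl(\frac{q-1}q\Bigr)^kL_k(t/\sigma)x^k
 =\frac1{q+(1-q)x}\exp\Bigl(-t\,\frac{1-x}{q+(1-q)x}\Bigr).
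\]
For small $x,y,z$, the integral of the product over $t>0$ equals
\[
 \frac1{1+q-qe_1-(1-q)e_2+(2-q)e_3},
\]
which is $C_q$ up to a positive factor and a positive rescaling of the
variables.
\end{proof}

Let $f=f_k$ with $k\ge1$, and let $\nu=4k+2$. Denote the positive zeros of
$f(r^2)$ by $r_1>\dots>r_k$. It is classical that $|f|\le1$, $r_1^2<\nu$ and
$r_k^2\le6/\nu$; see \cite[\S\S6.31, 7.21]{OP}. Put
\[
 \xi=\nu-r^2,\qquad \varphi=\int_r^{\sqrt\nu}\sqrt{\nu-\rho^2}\,d\rho,\qquad
 \zeta=r^{4/3}.
\]
Laguerre's equation takes the following forms for $F=r^{1/2}f(r^2)$,
$G=\xi^{1/4}F$ and $H=\zeta^{1/2}f(r^2)$:
\begin{align}
 &F_{rr}+\Bigl(\nu-r^2+\frac1{4r^2}\Bigr)F=0,\label{eq:F}\\
 &G_{\varphi\varphi}+(1+\delta)G=0,\qquad
   \delta=\frac1{4r^2\xi}+\frac1{2\xi^2}+\frac{5r^2}{4\xi^3},\label{eq:G}\\
 &H_{\zeta\zeta}=VH,\qquad
   V=\frac9{16}\bigl(\zeta-\nu\zeta^{-1/2}\bigr)-\frac1{4\zeta^2}.\label{eq:H}
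\end{align}
Since $\delta>0$, consecutive zeros are less than $\pi$ apart in the variable
$\varphi$. As $\varphi(0)=(k+\frac12)\pi$, it follows that
\begin{equation}\label{eq:zeros}
 \varphi(r_j)\ge(j+\tfrac12)\pi-r_k\sqrt\nu .
\end{equation}

\begin{proposition}\label{pr:outer}
If $m\ge1$ and $\sqrt{k+1/2}\ge\sqrt{l+1/2}+\sqrt{m+1/2}$, then the coefficient
of $x^ky^lz^m$ in $C_q$ is positive.
\end{proposition}

\begin{proof}
In this proof the notation above refers to $f=f_m$ and $\nu=4m+2$. By symmetry
and Lemma~\ref{lem:int}, we have to show that
$\int_0^\infty g_{k,l}(\sigma s)f(s)e^{\gamma s}ds>0$.

With $d=k-l$, the function $y=t^{d/2}e^{-t/2}L_l^{(d)}(t)$ satisfies
\[
 4(t\,d/dt)^2y=\bigl(t^2-2(k+l+1)t+d^2\bigr)y .
\]
Hence $y$ is positive and increasing up to the smaller root of the quadratic.
That root is $(\sqrt{k+1/2}-\sqrt{l+1/2})^2\ge\nu/4>\sigma\nu$. So
$g_{k,l}(\sigma s)$ increases on $[0,\nu]$. Since $f>0$ on $[\nu,\infty)$, it
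suffices to prove that
\begin{equation}\label{eq:partial}
 \int_T^\nu f(s)e^{\gamma s}\,ds\ge0\qquad(0\le T\le\nu).
\end{equation}

We have $f\,ds=\frac32H\,d\zeta$, and $V$ is increasing. By Sturm's comparison
theorem, each negative arch of $H$, when reflected in its right endpoint, fits
under the following positive arch. This gives \eqref{eq:partial}, provided the
reflection of the last negative arch ends before $\zeta=\nu^{2/3}$.

To see that it does, let $\zeta_1=r_1^{4/3}$ and
$V_0=\frac9{16}(\nu\zeta^{-1/2}-\zeta)$. The last negative arch has length at
most $\pi/\sqrt{V_0(\zeta_1)}$. On the other hand, the convexity of $V_0$ and
\eqref{eq:zeros} give
\[
 \tfrac23\sqrt{V_0(\zeta_1)}\,(\nu^{2/3}-\zeta_1)
 \ge\int_{\zeta_1}^{\nu^{2/3}}\!\sqrt{V_0}\,d\zeta=\varphi(r_1)
 \ge\tfrac32\pi-\sqrt6>\tfrac23\pi .\qedhere
\]
\end{proof}

\section{The corner for large indices}\label{sec:large}

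In view of \eqref{eq:face}, Proposition~\ref{pr:outer} and the limit $q\to q_0$
in Lemma~\ref{lem:KZ}, we may now assume that
\begin{equation}\label{eq:inner}
 k\ge l\ge m\ge1,\qquad k\ge51,\qquad
 \sqrt{k+1/2}<\sqrt{l+1/2}+\sqrt{m+1/2}.
\end{equation}
Let $f=f_k$, $\nu=4k+2\ge206$ and $d=l-m$. The integral in Lemma~\ref{lem:int}
is a positive multiple of $\int_0^\infty Y^2w\,dr$, where
\[
 w(r)=\sqrt\nu\,e^{-\gamma\xi}f(r^2),\qquad
 Y(r)=r^{d+1/2}e^{-\sigma r^2/2}L_m^{(d)}(\sigma r^2).
\]
We show that nearly all the mass of $w$ lies in its last arch, over
$(r_1,\infty)$, and that $Y$ cannot be small on much of this arch. Put
\[
 A=\int_0^{r_1}|w|\,dr,\qquad P=\int_{r_1}^\infty w\,dr,\qquad
 \Omega=\Bigl(1+\Bigl(\frac{4\nu}{27\pi}\Bigr)^{2/3}\Bigr)^{1/2},
\]
and $R=\sqrt{\nu/(4\sigma)}$. Note that $R^2-\nu=4\gamma^2R^2$.

\begin{lemma}\label{lem:mass}
We have $\int_0^\infty w\,dr\ge1.27$ and $\Omega A\le0.121$.
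\end{lemma}

\begin{proof}
Let $\kappa=(1-q)/q$. The generating function of the $L_k$ shows that
\begin{align*}
 \int_0^\infty f(r^2)e^{\gamma r^2}dr
 &=\frac{\sqrt\pi}2\,[x^k]\,(1+x)^{-1/2}(1-q-qx)^{-1/2}\\
 &=\frac{\kappa^{-k}}{2\sqrt{\pi(1-q)}}
   \int_{-\kappa}^1\frac{y^k\,dy}{\sqrt{(1-y)(y+\kappa)}}.
\end{align*}
Splitting at $y=0$, we see that the last integral is at least
$(\sqrt q-\kappa^{k+1/2})\mathrm B(k+1,\frac12)$. The beta value is at least
$\sqrt{\pi/(k+1)}$, and $\log(1/\kappa)-4\gamma>0.0048$. Hence
$\int_0^\infty w\,dr\ge0.995\,e^{0.0048(k+1/2)}\ge1.27$.

We next bound $G$. The function $\tilde f(r)=(-1)^kf(r^2)$ satisfies
$(r\tilde f')'+r\xi\tilde f=0$ and $\tilde f(0)=1$. On $[0,r_k]$ we have
$\nu'\le\xi\le\nu$, where $\nu'=\nu-0.03$. Let $j_0=2.4048\ldots$ be the first
zero of the Bessel function $J_0$, so that $j_0J_1(j_0)^2=0.6481\ldots$. By
comparison, $j_0/\sqrt\nu\le r_k\le j_0/\sqrt{\nu'}$, and
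$0\le\tilde f\le J_0(r\sqrt{\nu'})$ on $[0,r_k]$. Integrating the equation
gives $r_k|\tilde f'(r_k)|\le(\nu/\nu')j_0J_1(j_0)$, and so
\[
 G_\varphi(r_k)^2\le(\nu/\nu')^{5/2}j_0J_1(j_0)^2<0.81^2 .
\]
The function $\delta$ is convex in $r^2$. As $r$ grows,
$(1+\delta)G^2+G_\varphi^2$ decreases as long as $\delta$ decreases, and
afterwards $G^2+G_\varphi^2/(1+\delta)$ decreases. Thus $|G|\le0.81$ on
$[r_k,r_1]$.

By \eqref{eq:G}, it follows that $|G|\le0.81\cos(\varphi-\varphi_j)$ on
$(r_{j+1},r_j)$, where $\varphi_j$ is the position of the extremum of $G$ on
this interval. Since $r_k\sqrt\nu\le2.41$, we get from \eqref{eq:zeros} that
\[
 \varphi(r_1)\ge2.3,\qquad
 \varphi_j\ge\varphi(r_{j+1})-\tfrac\pi2\ge2.3+(j-\tfrac12)\pi .
\]

Write $\xi=\nu\sin^2\vartheta$. Then
\[
 \varphi=\frac\nu4(2\vartheta-\sin2\vartheta)
 =\frac{\xi^{3/2}}{2\sqrt\nu}\int_0^1\sqrt{\frac y{1-y\xi/\nu}}\,dy .
\]
Let $\xi_0$ be the value of $\xi$ at $\varphi=2.3$. These formulas show that
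$\xi_0/\nu$ decreases and $\xi_0\nu^{-1/3}$ increases with $\nu$, and that
$20.9<\xi_0<21$ for $\nu=206$. In particular,
$\xi(\nu-\xi)^3\ge\xi_0(\nu-\xi_0)^3$ for $\xi_0\le\xi\le0.45\nu$. In this
range, therefore,
\[
 |w\,dr|\le\frac{\sqrt\nu}{2\,\xi_0^{1/4}(\nu-\xi_0)^{3/4}}\,
 |G|\,\psi\,|d\varphi|,\qquad
 \psi=e^{-\gamma\xi}\frac{d\xi}{d\varphi}=2e^{-\gamma\xi}\cot\vartheta .
\]
Both $e^{-\gamma\xi}$ and $\cot\vartheta$ are convex decreasing functions of
$\varphi$. Hence so is $\psi$, extended by zero beyond $r=0$. Using first the
monotonicity and then the convexity of $\psi$, we obtain
\[
 \int_{\varphi(r_1)}^{\varphi(r_k)}|G|\psi\,d\varphi
 \le0.81\sum_{j\ge0}\int_0^\pi\psi(2.3+j\pi+\tau)\sin\tau\,d\tau
 \le\frac{1.62}\pi\cdot\frac{e^{-\gamma\xi_0}}\gamma .
\]
For $\xi\ge0.45\nu$ we use $|f|\le1$ and
$\int_0^\rho e^{\gamma r^2}dr\le e^{\gamma\rho^2}/(\gamma\rho)$. Altogether,
\[
 A\le\frac{2.69\sqrt\nu\,e^{-\gamma\xi_0}}{\xi_0^{1/4}(\nu-\xi_0)^{3/4}}
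   +14.1\,e^{-0.45\gamma\nu}.
\]
The right-hand side multiplied by $\nu^{1/3}$ decreases for $\nu\ge206$, and so
does $\Omega\nu^{-1/3}$. At $\nu=206$ the right-hand side is less than $0.051$,
and $\Omega<2.36$.
\end{proof}

The function $w$ is a multiple of $e^{-(1-q)r^2}\prod(r^2-r_j^2)$. Hence
$-(\log w)''$ is positive and decreasing on $(r_1,\infty)$. Let $W=w(r_p)$ be
the maximum of $w$ on this interval.

\begin{lemma}\label{lem:arch}
We have $R-0.2\le r_p\le R$ and $P\ge1.04\,W$. Moreover,
\[
 \int_r^\infty w\le0.7\,w(r)\quad(r\ge R),\qquad
 \int_{r_1}^r w\le0.04\,W\quad(r_1\le r\le R-1.44).
\]
\end{lemma}

\begin{proof}
The number $r_1^2$ is the largest eigenvalue of the Jacobi matrix with diagonal
$1,3,\dots,2k-1$ and off-diagonal $1,\dots,k-1$. The test vector
$(0,\dots,0,1,1,1)$ gives $r_1^2\ge(10k-15)/3\ge0.8\nu$. For $r>r_1$, let
$v=-F'/F$. Then $-w'/w=v+1/(2r)-2\gamma r$ and, by \eqref{eq:F},
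\begin{equation}\label{eq:ric}
 v^2+\nu-r^2+\frac1{4r^2}=v'=1+\frac1{2r^2}+\sum_{j,\pm}\frac1{(r\pm r_j)^2}.
\end{equation}

\emph{The right tail.} By \eqref{eq:ric}, $v\ge\sqrt{r^2-\nu}$ for
$r\ge\sqrt\nu$. With $y=2\gamma R\ge2.81$ and $s\ge0$, this gives
\[
 -(w'/w)(R+s)\ge\sqrt{y^2+ys/\gamma+s^2}-y-2\gamma s .
\]
In particular $r_p\le R$. The right-hand side increases with $y$ and is concave
in $s$. It exceeds $1.85$ at $s=\frac12$ and $3.15$ at $s=1$. By linear
interpolation and the log-concavity of $w$,
\[
 \frac1{w(R)}\int_R^\infty w\le\int_0^{1/2}\!\bigl(e^{-1.85s^2}
 +e^{-0.4625-1.85s-1.3s^2}\bigr)ds+\frac{e^{-1.7125}}{3.15}<0.7 .
\]
Log-concavity extends this bound to all $r\ge R$.

\emph{The left tail.} Since $v''<0$, differentiating \eqref{eq:ric} gives
$vv'\le r+1/(4r^3)$. At $r=r_p$ we have $v=2\gamma r-1/(2r)$ and
$v'\ge4\sigma(R^2-r^2)-2\gamma$. As $r_p^2>164$, it follows that
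$R^2-r_p^2\le5.71$. Thus $r_p\ge R-0.2$ and $r_p^2\ge208$. At $r_p$ we also
have $\sum_j(r^2-r_j^2)^{-1}=1-q$, so the Cauchy--Schwarz inequality gives
\[
 -(\log w)''(r_p)=4r_p^2\sum_j(r_p^2-r_j^2)^{-2}\ge4(1-q)^2r_p^2/k\ge2.66 .
\]
Hence $w(r_p-s)\le We^{-1.33s^2}$ for $0\le s\le r_p-r_1$. It remains to note
that $\int_{1.24}^\infty e^{-1.33s^2}ds<0.04$.

\emph{The width.} For $r\ge r_1$, the function $V$ in \eqref{eq:H} satisfies
$dV/d\zeta<0.915=:\alpha^3$. Let $\zeta_p=r_p^{4/3}$, and let $a_1$ be the
largest zero of the Airy function. Choose $y_0>a_1$ so that
$K(\zeta)=\operatorname{Ai}(y_0+\alpha(\zeta-\zeta_p))$ has the same
logarithmic derivative as $H$ at $\zeta_p$.

The Wronskian $H'K-HK'$ vanishes at $\zeta_p$ and at infinity, and its
derivative is $HK$ times a decreasing function. So it is positive to the right
of $\zeta_p$, and negative to the left as long as $H,K>0$. Therefore
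$H/H(\zeta_p)\ge K/K(\zeta_p)$ to the right of the largest zero of $K$.

Now $w\,dr$ is a multiple of $He^{\chi}d\zeta$, where
$\chi=\gamma\zeta^{3/2}-\frac34\log\zeta$ is convex. We bound $\chi$ below by
its tangent at $\zeta_p$ and put $\tau=\chi'(\zeta_p)/\alpha>0$. This gives
\[
 \frac PW\ge\frac3{4\alpha\zeta_p^{1/4}}\cdot
 \frac{\int_{a_1}^\infty\operatorname{Ai}(y)e^{\tau y}\,dy}
      {\operatorname{Ai}(y_0)e^{\tau y_0}} .
\]
The formula $\operatorname{Ai}(y)e^{\tau y}
=\frac1{2\pi}\int_{\mathbb R}e^{(\tau+i\omega)^3/3-i\omega y}d\omega$ shows that
this function is at most $e^{\tau^3/3}/(2\sqrt{\pi\tau})$ and that its integral
over $\mathbb R$ is $e^{\tau^3/3}$. Its integral over $(-\infty,a_1)$ is
negative, because the arches of $\operatorname{Ai}$ shrink towards the left.
Consequently
\[
 \frac PW\ge\frac{3\sqrt{\pi\tau}}{2\alpha\zeta_p^{1/4}}
 =\frac32\sqrt{\frac\pi{\alpha^3}\Bigl(\frac{3\gamma}2-\frac3{4r_p^2}\Bigr)}
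 >1.04 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Y}
There are points $r_a\le R-1.44$ and $r_t\ge R$ such that the following holds
after $Y$ is multiplied by a suitable positive constant.
\begin{enumerate}
\item[(a)] $Y^2\le\Omega$ on $(0,r_1]$.
\item[(b)] $\int_IY^2\,dr\ge e^{-1}(|I|-0.71)$ for every interval
 $I\subset[\max(r_a,r_1),r_t]$. If $I$ ends at $r_t$, then
 $\int_IY^2\,dr\ge e^{-1}|I|$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $t=\sigma r^2$, we have $Y''+UY=0$, where
\[
 U=\sigma X,\qquad X=4m+2-\frac{(t-d)^2-1/4}t .
\]
Let $r_t$ be the largest zero of $U$. Since $X>0$ at
$t=(\sqrt{l+1/2}+\sqrt{m+1/2})^2$, we have $r_t\ge R$ by \eqref{eq:inner}. Let
$z_-\le z_+$ be the smallest and largest positive zeros of $Y$, and let
$r_a<z_-$ and $r_b>z_+$ be its first and last extrema. As in \eqref{eq:ric},
the function $v=-Y'/Y$ satisfies $v'=U+v^2>0$, and $v'$ decreases for $r>z_+$.
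In particular, $U>0$ at the extrema of $Y$.

The smallest zero of $L_m^{(d)}$ is at most $d+1$. So at $r=r_a$ we have
\[
 \frac{2d+1}{4t}-\frac12\ge\frac1{d+1-t},\qquad\text{whence}\qquad
 t+\sqrt{2t}\le d+\frac34 .
\]
As $d\le k-1$, this gives $r_a\le R-1/\sqrt{2\sigma}\le R-1.44$.

If $d\ge1$, then $U$ is concave. Its maximum is at the point $r_*$ where
$t=d_0:=\sqrt{d^2-1/4}$. We have $r_a<r_*$ by the last display, and $r_*<z_+$
because the largest zero of $L_m^{(d)}$ is at least $d+1$. With $\rho=\sqrt t$,
$\eta=d_0/\rho-\rho$ and $\lambda=d_0/\rho+\rho$, we have
\begin{equation}\label{eq:eta}
 X=X(r_*)-\eta^2,\qquad dX/d\rho=2\eta\lambda/\rho=2\eta(1+d_0/\rho^2).
\end{equation}
If $d=0$, then $U$ is decreasing, and it is concave for $t\ge1$. In that case
we put $r_*=r_a$.

\emph{Step 1: the size of $U$ at the zeros.} Let $\beta=\sqrt{U(z_+)}$. We
claim that
\begin{equation}\label{eq:beta}
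 U\ge\beta^2\ge5.97\sigma\quad\text{on }[z_-,z_+].
\end{equation}
Suppose that $U(z_-)<U(z_+)$, so that $d\ge1$ and $z_-<r_*$. Choose $z>z_+$
with $U(z)=U(z_-)$. By \eqref{eq:eta}, at equal heights the left branch of $U$
is the steeper one. Hence $U(z_--s)\le U(z+s)$ for $0<s<z_-$. Since
$Y(0)=Y(z_-)=0$, Sturm's theorem gives a zero of $Y$ in $[z,z+z_-]$, which is
impossible. This proves the first inequality.

For the second, put $t=\sigma z_+^2$, $\varepsilon=t-d-1$ and $n=m-1$. Then
$X=4n+6-(\varepsilon^2+2\varepsilon+\frac34)/t$. If $n=0$, then $\varepsilon=0$,
and $t=l\ge35$ by \eqref{eq:inner}, so $X\ge5.97$. If $n\ge1$, let $t_i$ run
over the other zeros of $L_m^{(d)}$. Laguerre's equation and its derivative
give
\[
 \sum_i\frac1{t-t_i}=\frac\varepsilon{2t},\qquad
 \sum_i\frac1{(t-t_i)^2}=\frac{4nt+4\varepsilon-\varepsilon^2}{12t^2}.
\]
By the Cauchy--Schwarz inequality and $\varepsilon\le t-1$, we get
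$(n+3)\varepsilon^2\le4n(n+1)t$. Therefore $X\ge12(n+1)/(n+3)\ge6$.

\emph{Step 2: normalization.} On $[r_a,r_b]$, consider the Sonin function
\[
 \Sigma=Y^2+Y'^2/\max(U,\beta^2).
\]
Its derivative is $-U'Y'^2/U^2$ where $U>\beta^2$, and $2YY'(1-U/\beta^2)$
where $U<\beta^2$. By \eqref{eq:beta}, the second case occurs only on
$[r_a,z_-)$ to the left of $r_*$, and on $(z_+,r_b]$. Hence $\Sigma$ decreases
up to $r_*$ and increases afterwards.

Scale $Y$ so that $\Sigma=1$ at the point of $[r_*,r_b]$ nearest to $r_1$. Then
$\Sigma(r_*)\le1\le Y(r_b)^2$, and $Y^2\le1$ for $r_*\le r\le r_1$. Moreover,
\begin{equation}\label{eq:speed}
 Y'^2\ge\beta^2(1-Y^2)\quad\text{for }\max(r_a,r_1)\le r\le r_b .
\end{equation}

\emph{Step 3: proof of} (a). On $(0,r_*]$ we have $Y^2\le Y(r_a)^2$. So we need
to show that $Y(r_a)^2\le\Omega$, and we may assume $d\ge1$. In the variable
$s=\int\sqrt U\,dr$, the function $Z=U^{1/4}Y$ satisfies
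$Z_{ss}+(1+\Delta)Z=0$, where
\[
 \Delta=\frac{5U'^2}{16U^3}-\frac{U''}{4U^2}
\]
is positive and decreasing on $[r_a,r_*]$. So $Z^2+Z_s^2/(1+\Delta)$ increases
there. Comparing its values at the two ends, we get
\[
 Y(r_a)^2\le\bigl(U(r_*)/U(r_a)\bigr)^{1/2}
 =(1+\eta^2/X)^{1/2}\big|_{r=r_a}.
\]

To the left of $r_a$ we have $U\le U(r_a)$. Hence
$Y(r_a-s)\ge Y(r_a)\cos(s\sqrt{U(r_a)})$ for a quarter period. Integrating
$(Y'^2+UY^2)'=U'Y^2$ gives
\[
 U(r_a)Y(r_a)^2=\int_0^{r_a}U'Y^2\,dr
 \ge\frac{\pi U'(r_a)}{4\sqrt{U(r_a)}}\,Y(r_a)^2 .
\]
By \eqref{eq:eta} and $2\rho=\lambda-\eta$, this means that
$X^{3/2}\ge\pi\eta\lambda/(\lambda-\eta)$ at $r_a$. At this point we also have
$\lambda^2=\eta^2+4d_0\le X(r_*)+4d_0\le4l+2\le\nu$. Therefore
\[
 \Bigl(\frac{\eta^2}X\Bigr)^{3/2}\le\frac{\eta^2(\lambda-\eta)}{\pi\lambda}
 \le\frac{4\lambda^2}{27\pi}\le\frac{4\nu}{27\pi},
\]
which proves (a).

\emph{Step 4: proof of} (b). Write $\mu=e^{-1}$. The zeros and extrema of $Y$
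cut $[r_a,r_b]$ into intervals, which we call quarters. We make four
observations.

(i) On $[r_b,r_t]$ we have $Y^2\ge\mu$. Indeed, $v'\ge v'(r_t)=v(r_t)^2$ on
this interval, so $\log|Y(r_b)/Y(r_t)|=\int v\,dv/v'\le\frac12$.

(ii) On a quarter contained in $[r_1,r_b]$, and on the quarter $[z_+,r_b]$, the
mean of $Y^2$ exceeds $\mu$. Indeed, $|Y|\ge1$ at the extremum. Rescale $Y$ to
a function $y$ on $[0,1]$ with $y(0)=y'(1)=0$ and $y(1)=1$. Since $U$ and $y$
are concave and non-negative, $-y''(s)/s^2$ is non-increasing. Thus
$y-(4s-s^4)/3$ is first concave and then convex. It vanishes at $0$ and has a
double zero at $1$, so it is non-negative. Hence $\int_0^1y^2\ge37/81>\mu$.

(iii) On any part of a quarter lying to the right of $r_1$, inequality
\eqref{eq:speed} gives
\[
 \int(\mu-Y^2)\,dr\le\frac1\beta\int_0^{\sqrt\mu}
 \frac{\mu-y^2}{\sqrt{1-y^2}}\,dy<\frac{0.156}\beta .
\]

(iv) If $z_+\ge r_1$, then
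$\int_{z_+}^{r_b}(Y^2-\mu)\,dr\ge\frac\pi{2\beta}(\frac12-\mu)>0.2/\beta$.
Indeed, $|Y'(z_+)|\ge\beta$, and $U\le\beta^2$ to the right of $z_+$. So for
$0\le s\le\pi/(2\beta)$, the function $|Y(z_++s)|$ increases and is at least
$\sin\beta s$.

The interval $I$ meets at most two quarters without containing them. Since
$0.312/\beta<0.71\mu$ by \eqref{eq:beta}, the first claim follows from
(i)--(iii). Suppose now that $I$ ends at $r_t$, so that there is at most one
such quarter. If $z_+\in I$, the loss in (iii) is made up by (iv). If
$z_+\notin I$, use (i), (ii) and the fact that $Y^2$ increases on $[z_+,r_b]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:corner}]
Assume \eqref{eq:inner}, and let $r'=\max(r_a,r_1)$, so that
$r'\le r_p\le r_t$. For $0<\tau<W$, the set $\{r\in[r',r_t]:w(r)>\tau\}$ is an
interval, and it ends at $r_t$ if $\tau<w(r_t)$. Apply Lemma~\ref{lem:Y}(b) to
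it and integrate over $\tau$. Together with Lemma~\ref{lem:arch}, this gives
\[
 e\int_{r_1}^\infty Y^2w\,dr\ge\int_{r'}^{r_t}w\,dr-0.71\bigl(W-w(r_t)\bigr)
 \ge P-0.75\,W\ge\Bigl(1-\frac{0.75}{1.04}\Bigr)P .
\]
Thus $\int_{r_1}^\infty Y^2w\,dr\ge0.102\,P$. Write $A=A_++A_-$ according to
the sign of $w$. Lemmas~\ref{lem:mass} and~\ref{lem:Y}(a) now give
\[
 \int_0^\infty Y^2w\,dr\ge0.102\,(1.27-A_+)-\Omega A_-
 \ge0.129-\Omega A>0 .\qedhere
\]
\end{proof}

\section{The straight edge}\label{sec:edge}

Write $B_q=1/Q=\sum u_{k,l,m}x^ky^lz^m$ and $N=k+l+m$.
Proposition~\ref{pr:edge} is the combination of the three lemmas below. By
\eqref{eq:face}, only the case $k,l,m\ge1$ needs attention.

\begin{lemma}\label{lem:small}
If $N\le9$ and $0<q\le q_0$, then $u_{k,l,m}\ge0$.
\end{lemma}

\begin{proof}
Put $t=q^{-2}$, so that $t>2.8$. Then $q^{-N}u_{k,l,m}$ is a coefficient of
$1/(1-e_1-(t-1)e_2+6te_3)$. For $l=m=1$ it equals $(k-1)(kt^2-t-1)\ge0$. Up to
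symmetry, the other cases are as follows.
{\small
\[
\begin{array}{c|l||c|l}
221&3t^2-6t-3&441&21t^4+12t^3-132t^2-96t-15\\
321&3t^3+3t^2-13t-5&222&6t^3-18t-6\\
421&12t^3+2t^2-22t-7&322&12t^3-14t^2-32t-8\\
521&30t^3-33t-9&422&6t^4+12t^3-45t^2-48t-9\\
621&60t^3-3t^2-46t-11&522&30t^4-99t^2-66t-9\\
331&10t^3-12t^2-30t-8&332&12t^4+10t^3-54t^2-48t-8\\
431&4t^4+22t^3-42t^2-53t-11&432&38t^4-32t^3-123t^2-58t-5\\
531&20t^4+40t^3-90t^2-82t-14&333&36t^4-48t^3-108t^2-36t
\end{array}
\]}
Each of these polynomials has one sign change in its coefficients and is
positive at $t=2.8$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\frac12\le q\le q_0$, then $B_q$ is non-negative.
\end{lemma}

\begin{proof}
We use induction on $N$. By Lemma~\ref{lem:small} we may take $N\ge10$, and we
assume that all coefficients of lower degree are non-negative on
$[\frac12,q_0]$. By Proposition~\ref{pr:corner}, $u_{k,l,m}\ge0$ at $q_0$. So
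it suffices to show that $du_{k,l,m}/dq<0$ at every zero of $u_{k,l,m}$ in
$[\frac12,q_0]$.

Fix such a zero, and let $S$ be the quantity \eqref{eq:S}. Let $u$, $v$ and
$E_i$ be the coefficients of $x^{k-1}y^{l-1}z^{m-1}$ in $1/Q$, $1/Q^2$ and
$e_i/Q^2$. They are non-negative, and $v>0$ by \eqref{eq:face}. Since
$\partial_q(1/Q)=(e_1-2qe_2-6e_3)/Q^2$, we have
\begin{equation}\label{eq:der}
 du_{k,l,m}/dq=S-3(1+q^2)v .
\end{equation}

We first bound $S$ from above. Put $(k_1,k_2,k_3)=(k,l,m)$ and
\[
 \alpha_1=qu_{k-1,l,m},\qquad \beta_1=(1-q^2)u_{k,l-1,m-1},
\]
and define $\alpha_2,\alpha_3,\beta_2,\beta_3$ symmetrically. Let
$\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$, and let $\omega$ be the
coefficient of $x^ky^lz^m$ in $\log Q$. Because $u_{k,l,m}=0$, the identities
$x\partial_x\log Q=1-Q(0,y,z)/Q$ and $Q\cdot(1/Q)=1$ give
\[
 k_i\omega=\alpha-\alpha_i+\beta_i,\qquad N\omega=2\alpha+\beta,\qquad
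 6qu=\alpha+\beta .
\]
Hence
\[
 q\omega S=\sum_i\alpha_i(\alpha-\alpha_i+\beta_i)
 \le\tfrac23\alpha^2+\alpha\beta
 \le\tfrac13(2\alpha+\beta)(\alpha+\beta)=2Nq\omega u .
\]
It follows that $S\le2Nu$. (If $\omega=0$, then $\alpha=0$ and so $S=0$.)

Next we bound $v$ from below. By \eqref{eq:S} at the index $(k-1,l-1,m-1)$, we
have $E_1\ge2qE_2$. The identity $1/Q=Q/Q^2$ then gives
\[
 v-u\le qE_1+(1-q^2)E_2\le\frac{1+q^2}{2q}E_1 .
\]
Finally, $(x\partial_x+y\partial_y+z\partial_z+2)(1/Q)=(2-qe_1-6qe_3)/Q^2$
gives $(N-1)u\le2v-qE_1$. Eliminating $E_1$ and using $q\ge\frac12$, we find
\[
 2v\ge\bigl((1+q^2)(N-1)-2q^2\bigr)u\ge\tfrac14(5N-7)u .
\]
For $N\ge10$ we conclude that
$S\le16Nv/(5N-7)<\frac{15}4v\le3(1+q^2)v$. So \eqref{eq:der} is negative.
\end{proof}

For small $q$ we add a fourth variable and use the positive definiteness of
Gegenbauer polynomials on spheres, as in Schoenberg \cite{Sch}.

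\begin{lemma}\label{lem:lower}
If $N\ge10$ and $0<q\le\frac12$, then $u_{k,l,m}\ge0$.
\end{lemma}

\begin{proof}
Let $c=6/(1-q^2)\in(6,8]$, and write
\[
 \frac1{1-e_2(x,y,z,w)+c\,xyzw}=\sum U_{k,l,m,j}\,x^ky^lz^mw^j .
\]
Then $u_{k,l,m}=\sum_{j\le N}U_{k,l,m,j}\,q^j(1-q^2)^{(N-j)/2}$. Only terms of
even degree $N+j=2J$ occur. Those with $j=0$ are non-negative, and the others
have $J\ge6$. So it suffices to show that $U_{k,l,m,j}\ge0$ for $J\ge6$.

Map $x^ky^lz^mw^j$ to $t^Je^{in\cdot\theta}$, where
\[
 n=\tfrac12(k+l-m-j,\ k-l+m-j,\ k-l-m+j)\in\mathbb Z^3 .
\]
This map is injective and multiplicative on monomials of even degree. It turns
the denominator into $1-6st+ct^2$, where
$s=\frac13(\cos\theta_1+\cos\theta_2+\cos\theta_3)$.

Let $D=1-6st+9t^2$, so that $D^{-p}=\sum_JC_J^{(p)}(s)(3t)^J$ in terms of
Gegenbauer polynomials. The kernel $C_J^{(2)}(\langle\cdot,\cdot\rangle)$ is
positive definite on $S^5$, by the addition theorem for spherical harmonics.
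Restrict it to the torus of points
$(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3})/\sqrt3$. This shows that
$C_J^{(2)}(s)$ has non-negative Fourier coefficients in $\theta$. The relation
\[
 (J+p)C_J^{(p)}=p\bigl(C_J^{(p+1)}-C_{J-2}^{(p+1)}\bigr)
\]
extends this property to all integers $p\ge2$. Now
\[
 \frac1{1-6st+ct^2}=\sum_{p\ge1}\frac{\bigl((9-c)t^2\bigr)^{p-1}}{D^{p}} .
\]
By the same relation, the terms $p=1,2$ together contribute
\[
 \frac{3^J}{J+1}\,C_J^{(2)}(s)
 +3^{J-2}\Bigl(9-c-\frac9{J+1}\Bigr)C_{J-2}^{(2)}(s)
\]
to the coefficient of $t^J$. This proves the claim for $J\ge8$.

For $J=6,7$ we use the formula
\[
 U_{k,l,m,j}=\sum_p(-c)^p\binom{J-p}pW_{J-2p}(n),
\]
where $W_J(n)$ is the number of nearest-neighbour walks of length $J$ from $0$
to $n$ in $\mathbb Z^3$. We may assume that $n_1\ge n_2\ge n_3\ge0$. The sum
$n_1+n_2+n_3$ has the parity of $J$, and there is nothing to prove if it is at
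least $J$. If it equals $J-2$, the coefficient is
\[
 (J-1)W_{J-2}(n)\Bigl(J\sum_i\frac1{n_i+1}-c\Bigr),
\]
and $J\sum_i(n_i+1)^{-1}\ge8$ for $J=6,7$. Seven cases remain.
\[
\begin{array}{c|c|l|r}
J&n&\text{coefficient}&\text{at }c=8\\ \hline
6&(0,0,0)&1860-450c+36c^2-c^3&52\\
6&(2,0,0)&795-140c+6c^2&59\\
6&(1,1,0)&1200-240c+12c^2&48\\
7&(1,0,0)&7455-1860c+150c^2-4c^3&127\\
7&(3,0,0)&1701-270c+10c^2&181\\
7&(2,1,0)&3465-660c+30c^2&105\\
7&(1,1,1)&5040-1080c+60c^2&240
\end{array}
\]
Each of these polynomials decreases for $c\le8$, and so is positive there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
\textsc{R.~Askey} and \textsc{G.~Gasper},
Convolution structures for Laguerre polynomials,
\emph{J. Analyse Math.} \textbf{31} (1977), 48--68.

\bibitem{BMPS}
\textsc{Y.~Baryshnikov}, \textsc{S.~Melczer}, \textsc{R.~Pemantle} and
\textsc{A.~Straub},
Diagonal asymptotics for symmetric rational functions via ACSV,
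in: \emph{AofA 2018}, LIPIcs \textbf{110} (2018), Art.~12; arXiv:1804.10929.

\bibitem{GRZ}
\textsc{J.~Gillis}, \textsc{B.~Reznick} and \textsc{D.~Zeilberger},
On elementary methods in positivity theory,
\emph{SIAM J. Math. Anal.} \textbf{14} (1983), 396--398.

\bibitem{KZ}
\textsc{M.~Kauers} and \textsc{D.~Zeilberger},
Experiments with a positivity-preserving operator,
\emph{Experiment. Math.} \textbf{17} (2008), 341--345; arXiv:0708.3286.

\bibitem{Ko}
\textsc{T.~Koornwinder},
Positivity proofs for linearization and connection coefficients of orthogonal
polynomials satisfying an addition formula,
\emph{J. London Math. Soc.} (2) \textbf{18} (1978), 101--114.

\bibitem{Sch}
\textsc{I.\,J. Schoenberg},
Positive definite functions on spheres,
\emph{Duke Math. J.} \textbf{9} (1942), 96--108.

\bibitem{St}
\textsc{A.~Straub},
Positivity of Szeg\H{o}'s rational function,
\emph{Adv. in Appl. Math.} \textbf{41} (2008), 255--264.

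\bibitem{SZ}
\textsc{A.~Straub} and \textsc{W.~Zudilin},
Positivity of rational functions and their diagonals,
\emph{J. Approx. Theory} \textbf{195} (2015), 57--69; arXiv:1312.3732.

\bibitem{Sz}
\textsc{G.~Szeg\H{o}},
\"Uber gewisse Potenzreihen mit lauter positiven Koeffizienten,
\emph{Math. Z.} \textbf{37} (1933), 674--688.

\bibitem{OP}
\textsc{G.~Szeg\H{o}},
\emph{Orthogonal Polynomials}, 4th ed.
(Amer. Math. Soc., Providence, RI, 1975).

\end{thebibliography}
\end{document}
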